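\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\begin{center}
{\bf A COMPLETE CLASSIFICATION OF NEUTRINO MASS HIERARCHIES\\
FROM ABELIAN SYMMETRIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf ABSTRACT}
\end{center}

{\small
We determine which hierarchies of the light neutrino mass matrix the see-saw
mechanism can produce when the mass terms are powers of a small parameter with
independent coefficients, as in $U(1)$ flavour models. The charges and the
numbers of scalars and singlet fermions are arbitrary. The orders of magnitude of
the entries, cofactors and determinant are attainable if and only if they obey
three sum rules. Up to rescaling and partial inversion, the only excluded
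hierarchy is that of the $\mu$--$\tau$ antisymmetric matrix. All others arise
from two tabulated forms of heavy Majorana matrix, with at most six singlets.
For any given Dirac matrix, the same two forms exhaust the possibilities, and we
obtain a sharp bound on the flavour content of the lightest neutrino. With small
charged lepton mixing, this bound excludes the five symmetric up-quark textures
of Ramond, Roberts and Ross as a natural source of the observed mixing, for every
heavy sector.
}

\section{Introduction}

The Standard Model accommodates the fermion masses but does not explain their
pattern. A simple candidate explanation is a broken Abelian flavour symmetry
\cite{FN,IR}. It fixes each entry of a mass matrix to be a power of a small
parameter $\la$, multiplied by an unknown coefficient of order one.

For neutrinos the consequences are indirect. If $D$ is the Dirac matrix and $M$
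the Majorana matrix of the heavy singlets, the light mass matrix is \cite{seesaw}
\begin{equation}
m=-D\,M^{-1}D^{T}.
\label{eq:seesaw}
\end{equation}
The entries of $m$ are correlated even when those of $D$ and $M$ are not. For
instance, a minor of $m$ can be much smaller than its individual terms without any
tuning. It is therefore not obvious which hierarchies of $m$ a symmetry can explain.

The following facts will be relevant.

\noindent $\bullet$
Two lepton mixing angles are large. For normal ordering, all three flavour
components of the lightest neutrino exceed about $0.2$ in modulus. For inverted
ordering, its $\mu$ and $\tau$ components exceed about $0.6$ \cite{fit}.

\noindent $\bullet$
Denote the masses by $m_\ell\le m_0\le m_h$. Up to constants, $m_h$ is the largest
entry of $m$ and $m_0m_h$ is its largest cofactor, while $m_\ell m_0m_h=|\det m|$.

\noindent $\bullet$
Neutrinoless double $\beta$ decay probes $|m_{ee}|$.

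We shall accordingly classify the orders of magnitude of all entries and cofactors
of $m$, together with that of its determinant.

\section{Mass textures from Abelian symmetries}

Lola and Vergados \cite{LV}, building on \cite{LLSV}, identified $D$ with each of
the five up-quark textures of \cite{RRR}. They tabulated $3\times3$ heavy Majorana
matrices leading to one large angle, and argued that $U(1)$ models with several
singlet scalars $\Sigma$ could produce them. They set aside a complete search
starting from the symmetries, because of the number of possibilities. Other work
has followed three lines:
(a) mechanisms for large mixing, and the conditions they place on $D$, have been
identified \cite{dom,AFM,cond,SW};
(b) the consequences of exact zeros have been listed for three singlets
\cite{Lav,LMW};
(c) large but finite sets of charges and textures have been explored numerically
\cite{scan}.
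To our knowledge, the set of all attainable hierarchies has not been determined.

Here we carry out the complete search. We (i) find necessary and sufficient
conditions on the hierarchy, (ii) give heavy Majorana matrices that realise every
allowed case, and (iii) apply the result to a given Dirac matrix. We work at tree
level with canonical kinetic terms, in the basis of fields with definite charges.

Mass matrix elements are convergent series in rational powers of $\la$, and the
{\em order} of such a series is its leading exponent. We write $a\lesssim b$,
$a\sim b$ or $a\ll b$ if, as $\la\to0$, $|a/b|$ is bounded, has a finite non-zero
limit, or tends to zero. A {\em texture} is a symmetric matrix
\begin{equation}
K_{uv}=c_{uv}\,\la^{w_{uv}},
\label{eq:texture}
\end{equation}
with $w_{uv}$ rational or infinite, and with independent coefficients $c_{uv}$,
$u\le v$. All statements refer to generic coefficients, that is, outside the zeros
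of finitely many non-zero polynomials. Every Abelian symmetry, with any set of
symmetry breaking fields, gives such a matrix at leading order.

Divide the fields into three retained ones, $T=\{1,2,3\}$, and a set $N$ with
$\det K_{NN}\ne0$. Integrating out $N$ gives
\begin{equation}
S=K_{TT}-K_{TN}K_{NN}^{-1}K_{NT},\qquad
\det S_{IJ}=\pm\frac{\det K_{I\cup N,\,J\cup N}}{\det K_{NN}} .
\label{eq:schur}
\end{equation}
If $T$ consists of the doublet neutrinos, then $S=m$. This includes the ordinary,
double, inverse and linear see-saw, with or without a triplet term. If $K=M$ and
$T$ consists of three right-handed neutrinos, then $S$ is their effective Majorana
matrix $M_{\rm eff}$.

The {\em pattern} of a symmetric $3\times3$ matrix $S$ is the list of orders of its
six entries $S_{ij}$, its six cofactors $C_{ij}$ and its determinant. We take these
thirteen orders to be finite, although $K$ may contain zeros. A pattern is
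{\em natural} if it arises from some texture through (\ref{eq:schur}).

\medskip
\noindent{\bf Lemma.} {\em The order of a minor of a texture is the minimum of
$\sum_u w_{u\sigma(u)}$ over the bijections $\sigma$ from its rows to its columns.}

\medskip
\noindent{\em Proof.}
The arrows $u\to\sigma(u)$ form disjoint cycles and paths. Each path runs from an
index that is only a row to one that is only a column. Two bijections giving the
same monomial in the $c_{uv}$ can thus differ only by the reversal of cycles. They
have the same sign, so their terms cannot cancel. \hfill$\square$

\medskip
In particular, subleading corrections to (\ref{eq:texture}) do not alter a pattern.

We also need the {\em partial inverse} of $S$ at an index $i$,
\begin{equation}
S'_{ii}=-\frac1{S_{ii}},\qquad S'_{ij}=\frac{S_{ij}}{S_{ii}},\qquad
S'_{jk}=S_{jk}-\frac{S_{ji}S_{ik}}{S_{ii}}\qquad(j,k\ne i).
\label{eq:pinv}
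\end{equation}
Partial inversions at different indices commute, and all three together give
$-S^{-1}$. Repeating one of them only changes the sign of field $i$. We may thus
speak of the partial inverse at any subset of $T$, including the empty one.

This operation has a see-saw realisation. Add a new field with a single mass term,
of order one, that couples it to field $i$. Retain the new field and integrate out
field $i$. The result is (\ref{eq:pinv}), up to a factor of order one in the new
field. Hence a partial inverse of a natural matrix is natural.

\section{Classification of Heavy Majorana textures}

The classification is expressed through the quantities
\begin{equation}
A_{\alpha\beta}=m_{\alpha\beta}\,(m^{-1})_{\alpha\beta}\qquad\mbox{(no sum)},
\end{equation}
which were used for exact zeros in \cite{Lav}. They are unchanged by a
{\em rescaling} $m_{\alpha\beta}\to E_\alpha E_\beta m_{\alpha\beta}$, where the
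non-zero factors $E_\alpha$ may depend on $\la$.

\medskip
\noindent{\bf Theorem 1.} {\em Let $m$ be any symmetric $3\times3$ matrix with a
finite pattern. The following are equivalent.

(a) The pattern of $m$ is natural.

(b) For each flavour $\alpha$, with $\beta,\gamma$ the other two,
\begin{equation}
\max\big(1,|A_{\alpha\alpha}|,|A_{\beta\gamma}|\big)\sim
\max\big(|A_{\beta\beta}|,|A_{\gamma\gamma}|,|A_{\beta\gamma}|\big).
\label{eq:rule}
\end{equation}

(c) No partial inverse of $m$, after a permutation and a rescaling, tends as
$\la\to0$ to
\begin{equation}
X=\mat{0&1&1\\1&1&0\\1&0&-1}.
\end{equation}

(d) For any given non-singular diagonal Dirac matrix, the pattern of $m$ is produced
by one of the heavy Majorana textures of table \ref{tab:heavy}. These contain at
most six singlets.}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Form & $W$ & Orders & Singlets\\ \hline
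$W_3$ & $\mat{a_{11}&a_{12}&a_{13}\\a_{12}&a_{22}&a_{23}\\a_{13}&a_{23}&a_{33}}$ &
$a_{ij}\sim S_{ij}$ & $3+|J|$, \ $|J|\le3$\\ \hline
$W_4$ & $\mat{a_{11}&a_{12}&a_{13}&0\\a_{12}&b&0&v_2\\a_{13}&0&0&v_3\\0&v_2&v_3&\kappa}$ &
$\begin{array}{c}a_{1j}\sim S_{1j},\ \ \kappa\sim1\\ v_3\sim\sqrt{S_{33}}\\
v_2\sim S_{23}/\sqrt{S_{33}}\\ b\sim C_{11}/S_{33}\end{array}$ &
$4+|J|$, \ $|J|\le1$\\ \hline
\end{tabular}
\caption{The heavy Majorana matrix consists of $W$ and, for each $i$ in a subset
$J\subseteq T$, one further singlet coupled only to field $i$, with a mass of order
one. The three fields with Dirac masses are these further singlets and the fields
$i\in T\setminus J$. Here $S$ is the partial inverse at $J$ of the required
$M_{\rm eff}$, and the flavours may be permuted.}
\label{tab:heavy}
\end{table}

\medskip
Up to rescaling, $X$ is the $\mu$--$\tau$ antisymmetric matrix of \cite{anti}. As an
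illustration, the matrix
\[
m=\mat{\la&1&1\\1&1&\la\\1&\la&-1},\qquad \det m=\la-\la^3,
\]
has $m_{ee}\sim m_{\mu\tau}\sim\det m\sim\la$, with the other ten quantities of
order one. It violates (\ref{eq:rule}) for $\alpha=e$. No Abelian symmetry acting
diagonally on the flavours can explain these three suppressions together, however
many singlets are added. Any two of them alone satisfy (\ref{eq:rule}) and are
natural.

Some of our tools come from combinatorics. The set of all patterns, natural or not,
is the tropical Lagrangian Grassmannian studied in \cite{trop}. Step (ii) below is a
weighted form of the exchange argument which shows that the matroid $M(K_4)$ is not
a gammoid \cite{Oxley}. Weighted networks without the symmetry constraint are
treated in \cite{FO}. The choice of basis in step (iv) is standard for linear forms
\cite{AK}.

Let us now prove the theorem. The implication (d)$\Rightarrow$(a) is immediate.

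\medskip
\noindent (i) {\it A parametrisation.}
Any $S$ with a finite pattern can be written as
\begin{equation}
S_{ij}=s_i\delta_{ij}+\frac{u_iu_j}{t_0}.
\end{equation}
Indeed, one may take $t_0=1$, solve $u_iu_j=S_{ij}$ for $i\ne j$, and find
$s_k=-C_{ij}/S_{ij}\ne0$. Here and below $\{i,j,k\}=T$. Define
\begin{equation}
t_i=\frac{u_i^2}{s_i},\qquad h_I=t_0+\sum_{i\in I}t_i\qquad(I\subseteq T).
\end{equation}
The minors are then
\begin{equation}
S_{ij}=\frac{u_iu_j}{t_0},\qquad C_{ij}=-\frac{s_ku_iu_j}{t_0},\qquad
\det S_{II}=\frac{h_I}{t_0}\prod_{i\in I}s_i .
\label{eq:minors}
\end{equation}
With $t_0=1$, knowing the pattern is therefore the same as knowing the orders of
the $u_i$, $t_i$ and $h_I$. A rescaling changes the $u_i$ but not the $t_i$ or $h_I$.

Substitution in (\ref{eq:pinv}) shows that partial inversion at $i$ acts as
\[
s_i\to-1/s_i,\qquad u_i\to u_i/s_i,\qquad t_0\to t_0+t_i,\qquad t_i\to-t_i ,
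\]
leaving the other $s_j,u_j,t_j$ unchanged. So the pattern of $S$ determines that of
its partial inverses.

Regard the eleven linear forms $h_I$, $t_1,t_2,t_3$ in $(t_0,\dots,t_3)$ as points
of projective space. The $h_I$ are the vertices of a cube, and the $t_i$ are the
points at infinity in the directions of its edges. Partial inversion at $i$ is the
reflection of the cube in direction $i$.

From (\ref{eq:minors}) we get $A_{ii}=h_ih_{jk}/(h_\emptyset h_{123})$ and
$A_{jk}=-t_jt_k/(h_\emptyset h_{123})$. For $\alpha=1$, the sum rule
(\ref{eq:rule}) becomes
\begin{equation}
\max\big(|h_\emptyset h_{123}|,|h_1h_{23}|,|t_2t_3|\big)\sim
\max\big(|h_2h_{13}|,|h_3h_{12}|,|t_2t_3|\big).
\label{eq:cube}
\end{equation}
Reflection in direction 1 exchanges the two products of $h$'s within each side.
Reflection in direction 2 or 3 exchanges the two sides. Thus (b) is invariant under
partial inversion.

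\medskip
\noindent (ii) {\it (a) implies (b).}
Let $S$ come from a texture $K$. Choose bijections $\sigma$ of $T\cup N$ and $\tau$
of $N$ with minimal total exponent, and view them as matchings of rows to columns.

Start at a row $\alpha\in T$ and follow $\sigma$ to a column. If this column lies in
$N$, return along $\tau$ to a row and follow $\sigma$ again. Both maps are
injective, so the walk never repeats and ends at a column $\rho(\alpha)\in T$.
Different walks are disjoint, so $\rho$ is a permutation of $T$.

Now exchange the links of $\sigma$ and $\tau$ along the walk from $\alpha$. This
gives a matching of the rows $N\cup\{\alpha\}$ to the columns
$N\cup\{\rho(\alpha)\}$. It also gives a matching of all rows except $\alpha$ to all
columns except $\rho(\alpha)$. The sum of the exponents is unchanged. By the lemma
and (\ref{eq:schur}),
\begin{equation}
S_{\alpha\rho(\alpha)}\,C_{\alpha\rho(\alpha)}\gtrsim\det S,\qquad\mbox{that is,}\qquad
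A_{\alpha\rho(\alpha)}\gtrsim1 .
\end{equation}

A permutation of $T$ sends at least one of $2,3$ into $\{2,3\}$. Hence
$h_\emptyset h_{123}$ is bounded in order of magnitude by the right side of
(\ref{eq:cube}). The three single partial inverses of $S$ are natural too. Applying
the same bound to them shows that each of the four products of $h$'s is bounded by
the opposite side. This proves (\ref{eq:cube}), and likewise the other two sum rules.

\medskip
\noindent (iii) {\it (b) implies (c).}
If $S\to X$, then $\det S$, $S_{11}C_{11}$ and $S_{23}C_{23}$ tend to zero, while
$S_{22}C_{22}\to-1$. This violates (\ref{eq:rule}). Since (b) is invariant under
permutations, rescalings and partial inversions, (c) follows.

\medskip
\noindent (iv) {\it A basis without cancellations.}
Assume (c). For diagonal $D$, the required matrix $M_{\rm eff}=-Dm^{-1}D$ is a
rescaled inverse of $m$, so it satisfies (c) as well. Consider the values of its
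eleven forms.

Choose $f_1,\dots,f_4$ successively, with $f_n$ a form of highest order among those
outside the span of $f_1,\dots,f_{n-1}$. Then
$f_1\lesssim f_2\lesssim f_3\lesssim f_4$. If a form $f$ lies in the span of
$f_1,\dots,f_n$ but not in that of $f_1,\dots,f_{n-1}$, then
\begin{equation}
f\sim f_n .
\label{eq:greedy}
\end{equation}
Indeed, $f\lesssim f_n$ by linearity, and $f\gtrsim f_n$ by the choice of $f_n$.

Let $L$ be the line through $f_1,f_2$ and $\Pi$ the plane through $f_1,f_2,f_3$.
Call three of the forms, $g_1,g_2,g_3$, {\em adapted} if one of them is $f_1$, two of
them span $L$, and all three span $\Pi$. Suppose also that $h_\emptyset\notin\Pi$.
By (\ref{eq:greedy}), each of the eleven forms then has the order of its largest
term when it is expanded in the basis $h_\emptyset,g_1,g_2,g_3$.

We claim that, after reflections and a permutation, $h_\emptyset\notin\Pi$ and there
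is an adapted triple of one of two kinds:
\begin{eqnarray}
&&g_i\in\{t_i,h_i\}\quad\mbox{for } i=1,2,3,\label{eq:kind1}\\
&&(g_1,g_2,g_3)=(h_1,h_{23},t_3),\quad\mbox{with $L$ spanned by $h_1,h_{23}$}.
\label{eq:kind2}
\end{eqnarray}
The plane $\Pi$ contains three, two, one or none of the points $t_i$. It is
respectively the plane at infinity, a face, a plane through two opposite edges, or
the plane through the three neighbours of a vertex.

\noindent $\bullet$
In the first and last cases $\Pi$ contains only three of the eleven points. They may
be taken as $t_1,t_2,t_3$ or $h_1,h_2,h_3$, which gives (\ref{eq:kind1}).

\noindent $\bullet$
If $\Pi$ passes through two opposite edges, take its points to be
$h_1,h_{13},h_2,h_{23},t_3$. Reflect in direction 3 if necessary. When $L$ is an edge
or a face diagonal, $(h_1,h_2,t_3)$ is then adapted. When $L$ is a body diagonal, we
obtain (\ref{eq:kind2}).

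\noindent $\bullet$
If $\Pi$ is a face, take its points to be $h_1,h_{12},h_{13},h_{123},t_2,t_3$. When
$L$ is an edge or the line through $t_2,t_3$, reflections in directions 2 and 3 make
$(h_1,t_2,t_3)$ adapted.

There remains the case where $L$ is a diagonal of this face, say through
$h_1,h_{123}$. If $f_2\sim f_3$, we could have chosen $f_2=t_2$, making $L$ an edge.
If $f_3\sim f_4$, we could have chosen $f_3=h_2$, so that $\Pi$ contains no $t_i$.
Both cases have been covered. Otherwise
\[
h_1,\ h_{123}\ll t_2\sim t_3\ll t_0 .
\]
Set $t_0=1$. Then $t_1\to-1$, and $t_2+t_3=h_{123}-h_1\ll t_2$. Rescale so that
$u_1=t_2^{-1/2}$ and $u_2=u_3=t_2^{1/2}$. This gives $S_{12}=S_{13}=1$ and
\[
S_{11}=\frac{h_1}{t_1t_2}\to0,\quad S_{23}=t_2\to0,\quad S_{22}=h_2\to1,\quad
S_{33}=\frac{h_3t_2}{t_3}\to-1 .
\]
So $S\to X$, contrary to (c). The claim is proved.

\medskip
\noindent (v) {\it Construction of the textures.}
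Let $J$ be the set of reflected directions and $S$ the partial inverse of
$M_{\rm eff}$ at $J$. Normalise $t_0=1$. Forms outside $\Pi$ are then of order one,
and all forms are $\lesssim1$.

Let $\tilde S$ be the matrix $W_3$ in case (\ref{eq:kind1}). In case
(\ref{eq:kind2}), let it be the result of integrating out the fourth field of $W_4$.
The orders are those of table \ref{tab:heavy}, so in both cases $\tilde u_i\sim u_i$.

It suffices to show that $\tilde g_i\sim g_i$, and that the leading coefficients of
the three $\tilde g_i$ are algebraically independent. Each of the eleven forms of
$\tilde S$ then has the order of its largest term, just as for $S$. The two patterns
therefore agree. We use
\begin{equation}
z_i=\frac{S_{ii}S_{jk}}{S_{ij}S_{ik}}=\frac{h_i}{t_i},\qquad
t_i=\frac1{z_i-1},\qquad h_i=\frac{z_i}{z_i-1}.
\label{eq:z}
\end{equation}

For $W_3$, the $\tilde z_i$ have independent coefficients and $\tilde z_i\sim z_i$.
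Exactly one of $t_i,h_i$ lies in $\Pi$, because their difference does not. If
$g_i=t_i$, then $z_i\sim1/t_i\gtrsim1$ and $\tilde t_i\sim1/\tilde z_i\sim t_i$. If
$g_i=h_i$, then $z_i\sim h_i\lesssim1$ and $\tilde h_i\sim\tilde z_i\sim h_i$. In
either case the leading coefficient of $\tilde g_i$ is a non-constant function of
that of $\tilde z_i$, as required.

For $W_4$, we have
\[
\tilde S_{23}=-v_2v_3/\kappa,\qquad \tilde S_{33}=-v_3^2/\kappa,\qquad
\tilde C_{11}=b\,\tilde S_{33}.
\]
Put $y=C_{11}/S_{23}^2=z_2z_3-1=h_{23}/(t_2t_3)$. The quantities
$\tilde z_1,\tilde z_3,\tilde y$ have the orders of $z_1,z_3,y$. Their coefficients
are independent, since only $\tilde z_1$ contains $a_{11}$ and only $\tilde y$
contains $b$. The forms $\tilde h_1$ and $\tilde t_3$ are treated as before. Finally,
(\ref{eq:z}) gives
\[
\tilde h_{23}=\frac{\tilde y\,\tilde z_3\,\tilde t_3}{1+\tilde y-\tilde z_3}.
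\]
Here $t_2\sim1$ and $h_{23}\lesssim t_3$, so $y\lesssim1\lesssim z_3$. The denominator
is thus of the order of $z_3$, and $\tilde h_{23}\sim y\,t_3\sim h_{23}$. Its leading
coefficient is a non-constant function of that of $\tilde y$, which completes this
case.

Attaching one new singlet for each $i\in J$ undoes the partial inversion and
reproduces the pattern of $M_{\rm eff}$, hence that of $m$. In case
(\ref{eq:kind2}), reflecting all three directions exchanges $h_1$ and $h_{23}$ and
preserves $\Pi$. We may therefore replace $J$ by its complement and assume
$|J|\le1$. This proves (d). \hfill$\square$

\section{Heavy textures for a given Dirac mass matrix}

We now return to the setting of \cite{LV}, where $D$ is fixed by the quark sector.
Let $D$ be any non-singular $3\times3$ matrix, whose coefficients may take special
values. Let $M$ be any non-singular texture on $n\ge3$ singlets, the first three of
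which have the Dirac masses $D$.

Denote the columns of $D$ by $d_j$ and the rows of $D^{-1}$ by $r_j^T$, and define
\begin{equation}
\eta_\alpha=\max_j\frac{|(r_j)_\alpha|}{\|r_j\|}.
\end{equation}
Let $U$ be the unitary matrix that diagonalises $m$, and let $\ell$ label the
lightest state.

\medskip
\noindent{\bf Theorem 2.} {\em
(a) Every finite pattern of $m$ obtained in this way is also obtained, with the same
$D$, from a heavy texture of table \ref{tab:heavy}.

(b) If $m$ has rank at least two, then for every heavy texture
\begin{equation}
|U_{\alpha\ell}|\lesssim\eta_\alpha,\qquad m_\ell/m_h\lesssim\eta_\alpha .
\label{eq:bound}
\end{equation}
For each $\alpha$, the first bound is attained with three singlets.

(c) Suppose that every minor of $D$ has the order of its largest term. Some heavy
texture gives a lightest neutrino with components of order one in all three
flavours if and only if the following holds: one can choose an entry of leading
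order in each column of $D$ so that the three lie in different rows. In that case,
three singlets suffice to fit any non-zero masses and any mixing at leading order.}

\medskip
\noindent{\em Proof.}
Let $B$ be the upper $3\times3$ block of $M^{-1}$. Then
$\det m=-(\det D)^2\det B$ and
\begin{equation}
m=-\sum_{j,k}B_{jk}\,d_jd_k^T,\qquad
\adj m=(\det D)^2\sum_{j,k}(\adj B)_{jk}\,r_jr_k^T .
\label{eq:sums}
\end{equation}
Under $c_{uv}\to\zeta_u\zeta_vc_{uv}$, the entry $B_{jk}$ is multiplied by
$(\zeta_j\zeta_k)^{-1}$, and $(\adj B)_{jk}$ by
$\zeta_j\zeta_k(\zeta_1\zeta_2\zeta_3)^{-2}$. Different pairs $\{j,k\}$ have different
weights. Their leading terms therefore cannot cancel in any entry of
(\ref{eq:sums}).

(a) It follows that $D$ and the pattern of $B$ determine the pattern of $m$. Replace
the zeros of $M$ by very high powers of $\la$. This leaves a finite pattern of $m$
unchanged and, by the lemma, makes the pattern of $B$ finite. The latter is natural,
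so Theorem 1(d), applied with unit Dirac matrix, reproduces it.

(b) We have $\|r_jr_k^T+r_kr_j^T\|\sim\|r_j\|\|r_k\|$, while row $\alpha$ of this
matrix is $\lesssim\eta_\alpha\|r_j\|\|r_k\|$. As the pairs do not cancel, row
$\alpha$ of $\adj m$ is $\lesssim\eta_\alpha\|\adj m\|\sim\eta_\alpha m_0m_h$. The
squared norm of this row equals
\[
|U_{\alpha\ell}|^2(m_0m_h)^2+|U_{\alpha0}|^2(m_\ell m_h)^2+|U_{\alpha h}|^2(m_\ell m_0)^2 .
\]
This is at least $|U_{\alpha\ell}|^2(m_0m_h)^2$, and also at least $(m_\ell m_0)^2$,
which gives (\ref{eq:bound}). To attain the first bound, take $M$ diagonal with one
sufficiently large entry $M_{jj}$. Then $m^{-1}$ is proportional to $r_jr_j^T$, up to
relative corrections of arbitrarily high order, and the lightest state lies along
$r_j$.

(c) Write $D=\hat D\Delta$, where $\Delta$ is a diagonal matrix of powers of $\la$ and
the columns of $\hat D$ are of order one. Let $\bar D$ be the limit of $\hat D$. If the
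condition holds, then $\det\bar D\ne0$ by the hypothesis on the minors. The texture
$M=\Delta c\Delta$ gives $m\to-\bar Dc^{-1}\bar D^T$, which runs over all non-singular
symmetric matrices as $c$ varies.

If the condition fails, Hall's marriage theorem leaves two cases. We use
$r_j^Td_k=0$ for $k\ne j$.

In the first case, two columns of $\bar D$ are non-zero only in the same row $\alpha$.
Each $r_j$ is orthogonal to at least one of the corresponding $d_k$, so
$\eta_\alpha\to0$.

In the second case, there is no such pair, but a row $\beta$ of $\bar D$ vanishes. By
the hypothesis on the minors, any two columns of $\bar D$ are then independent. They
span the plane orthogonal to the $\beta$ axis, so the direction of every $r_j$ tends to
that axis. Hence $\eta_\alpha\to0$ for both $\alpha\ne\beta$.

In either case (b) gives a suppressed component. \hfill$\square$

\begin{table}[t]
\centering
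\begin{tabular}{|c|c|c|c|}\hline
Solution & $D$ & Orders of $r_j^T/\|r_j\|$ & $(\eta_e,\eta_\mu,\eta_\tau)$\\ \hline
1 & $\mat{0&\sqrt2\la^6&0\\ \sqrt2\la^6&\la^4&0\\0&0&1}$ &
$\mat{1&\la^2&0\\1&0&0\\0&0&1}$ & $(1,\la^2,1)$\\ \hline
2 & $\mat{0&\la^6&0\\ \la^6&0&\la^2\\0&\la^2&1}$ &
$\mat{1&\la^2&\la^4\\1&0&0\\1&0&\la^4}$ & $(1,\la^2,\la^4)$\\ \hline
3 & $\mat{0&0&\sqrt2\la^4\\0&\la^4&0\\ \sqrt2\la^4&0&1}$ &
$\mat{1&0&\la^4\\0&1&0\\1&0&0}$ & $(1,1,\la^4)$\\ \hline
4 & $\mat{0&\sqrt2\la^6&0\\ \sqrt2\la^6&\sqrt3\la^4&\la^2\\0&\la^2&1}$ &
$\mat{1&\la^2&\la^4\\1&0&0\\1&0&\la^4}$ & $(1,\la^2,\la^4)$\\ \hline
5 & $\mat{0&0&\la^4\\0&\sqrt2\la^4&\la^2/\sqrt2\\ \la^4&\la^2/\sqrt2&1}$ &
$\mat{1&\la^2&\la^4\\1&\la^2&0\\1&0&0}$ & $(1,\la^2,\la^4)$\\ \hline
\end{tabular}
\caption{The Dirac textures of \cite{RRR,LV}, with $\la\approx0.22$, and the sharp
bounds on the flavour content of the lightest neutrino. The bounds hold for every
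heavy texture.}
\label{tab:dirac}
\end{table}

\medskip
Let us compare with the data. Table \ref{tab:dirac} gives $\eta_\alpha$ for the five
Dirac matrices used in \cite{LV}. In each case, the $\mu$ or the $\tau$ component of
the lightest neutrino is suppressed by at least $\la^2$. Suppose, as in \cite{LV},
that the charged lepton mixing angles vanish as $\la\to0$. That component then also
vanishes in the observed mixing matrix in this limit, whereas the data require it to
be large for both orderings. No choice of charges, $\Sigma$ fields or additional
singlets changes this. The conclusion concerns powers of $\la$, and does not exclude a
fit by accidental cancellations at $\la=0.22$.

The second bound in (\ref{eq:bound}) gives $m_\ell/m_h\lesssim\la^2$ in all five cases.
The nearly degenerate spectra considered in \cite{LV} therefore need relations between
the coefficients of $M$ and those of $D$. For example, their solution 3a has
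$M_{12}/M_{23}=D_{13}/D_{33}$. A $U(1)$ symmetry can reproduce the power of $\la$ in
this relation, but not the equality.

Theorem 2(c) also tells us which symmetric up-quark matrices can give normal ordering
with the observed mixing. Under its condition, the $\|d_j\|$ have the orders of the
singular values, which we label as $\la^8,\la^4,1$. Symmetry gives
$D_{ij}\lesssim\min(\|d_i\|,\|d_j\|)$, so the chosen entries must be the diagonal ones.
The condition is thus equivalent to
\begin{equation}
D_{11}\sim\la^8,\quad D_{22}\sim\la^4,\quad D_{33}\sim1,\qquad
D_{12},D_{13}\lesssim\la^8,\quad D_{23}\lesssim\la^4 .
\end{equation}
The quark mixing must then come from the down sector, and a suitable heavy texture is
$M_{jk}\sim D_{jj}D_{kk}$. Such cascade forms were advocated for three singlets in
\cite{SW}, and the $2\times2$ mechanism appears in \cite{AFM}. Theorem 2 shows that no
enlargement of the heavy sector avoids the condition.

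Finally, every texture in table \ref{tab:heavy} follows from a single $U(1)$, by the
method of \cite{GJLT}. Give the singlets the charges $q_u=2^u$, so that the sums
$q_u+q_v$ with $u\le v$ are distinct and positive. For each non-zero entry, introduce
a scalar $\Sigma_{uv}$ with charge $-q_u-q_v$ and expectation value of order
$\la^{w_{uv}}$. The renormalisable couplings then give exactly $M$, with at most nine
$\Sigma$ fields. Take one neutral Higgs doublet, and give each lepton doublet the charge
that allows it to couple to its own right-handed neutrino. The Dirac matrix is then
diagonal, and the charged lepton matrix is made diagonal in the same way.

The expectation values are inputs here, and we have not imposed anomaly cancellation.
Imposing it can only reduce the set of models, so the sum rules and the bounds remain
valid. We do not claim that six singlets or nine scalars are minimal.

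\section{Summary}

We have determined all hierarchies of the entries, cofactors and determinant of the
light neutrino mass matrix that Abelian symmetries can produce through the tree-level
see-saw. They are exactly those that obey the three sum rules (\ref{eq:rule}). Two
forms of heavy Majorana matrix, with at most six singlets, realise all of them, and the
same forms are exhaustive for any fixed Dirac matrix. The flavour content of the
lightest neutrino obeys a sharp bound that depends only on that Dirac matrix. For the
five symmetric up-quark textures, the observed mixing consequently requires either
large charged lepton mixing or relations among the coefficients that an Abelian
symmetry does not supply.

\end{document}
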